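# Asynchronous Proportional Response Dynamics: Convergence Under All Fair Schedules and Failure Under Delays

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider Proportional Response Dynamics (PRD) in linear Fisher markets when an adversary controls the timing of updates. Kolumbus, Levy and Nisan found that the bids approach the set of equilibria if every buyer updates at least once every $T$ steps. We prove that in every market the bids converge to a single equilibrium, provided only that each participant updates infinitely often, and even if the adversary also decides when each good is reallocated. If updates are at most $T$ steps apart, the error at time $t$ is $O(T/t)$ after an initial transient. This order is optimal, and the transient can be exponentially long in the size of the market. Finally, we disprove the conjecture that convergence survives bounded message delays: a delay of one step lets the adversary keep the prices oscillating, on an open set of markets with two goods.

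## 1 Introduction

An equilibrium is a useful prediction about a market when the participants can reach it through their own adjustments. Most analyses of such adjustments assume a common clock and up-to-date information. We show that proportional response needs no clock at all, but does depend on the freshness of information.

**Fisher Markets and Proportional Response:** There are $n$ buyers and $m$ goods in unit supply. Buyer $i$ has utility $u_i=\sum_j a_{ij}x_{ij}$ and splits a budget $B_i$ into bids $b_{ij}$. A good $j$ *clears* by setting $x_{ij}=b_{ij}/p_j$, where $p_j=\sum_i b_{ij}$ is its price. A buyer $i$ *responds* by setting $b_{ij}=B_ia_{ij}x_{ij}/u_i$.

We consider three models of timing.

**Activation Asynchrony:** In each step, a set of buyers chosen by the adversary respond, and then all goods clear.

**Two-Sided Asynchrony:** In each step, a set of buyers respond and then a set of goods clear, and the adversary chooses both sets. A buyer's shares may therefore reflect bids placed at different times, arbitrarily far in the past. This model contains the previous one.

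**Message Delays:** The adversary activates buyers, and each of them sees the bids of the others as they were up to $d$ steps earlier.

A schedule is *fair* if every participant is activated infinitely often. It is *$T$-live* if every participant is activated in every $T$ consecutive steps. The main theorem of Kolumbus, Levy and Nisan [12] states that under $T$-live activation asynchrony the prices converge and the bids approach the set of equilibria. They deduce convergence to a point for generic markets and leave three problems open: whether genericity is needed, how fast the convergence is, and, as their main problem, whether it persists under message delays. We answer all three.

**Theorem 1.** *In every linear Fisher market under two-sided asynchrony, the path of bids and allocations has finite length, with a bound that does not depend on the schedule. Under every fair schedule, the bids and allocations converge to a single market equilibrium.*

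**Theorem 2.** *For every market and initial state there are constants $C$ and $N\le 2^{nm}$ such that, for every $T$ and every $T$-live two-sided schedule,*
$$\|b^t-b^\infty\|_1+\|x^t-x^\infty\|_1\le CT/t\qquad\text{for all }t\ge CT^N,$$
*where $(b^\infty,x^\infty)$ is the limit equilibrium. For almost every market, the bound $CT/t$ improves to $Ce^{-t/(CT)}$.*

Thus accuracy $\varepsilon$ is reached in $O(T^N+T/\varepsilon)$ steps. Both terms are needed, already under activation asynchrony.

**Theorem 3.** *(a) There is a market with two buyers and two goods in which, for every $T$, some $T$-live schedule has $\|p^t-p^*\|_\infty\ge T/(8t)$ for all $t\ge T$.*

*(b) For every $k\ge2$ there is a market with $k$ buyers and $k$ goods, with initial bids at least $1/\mathrm{poly}(k)$ on all valued goods, in which for every $T\ge16k^2$ some $T$-live schedule has*
$$\|p^t-p^*\|_\infty\ge\frac1{4k^2}\qquad\text{for all }t\le (T-1)\left\lfloor \frac{T}{16k^2}\right\rfloor^{k-2}.$$

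With $T=32k^2$, part (b) gives exponential time for an accuracy that synchronous PRD reaches in polynomial time [1].

It is conjectured in [12] that convergence also holds under bounded delays. This fails at the smallest positive delay. It also fails for *snapshot* schedules, in which a buyer observes the bundle that her current bids actually won and is merely late in submitting her response.

**Theorem 4.** *In each of the following settings there are a constant $T$ and a nonempty open set of markets such that, in each of these markets, some $T$-live schedule started from uniform bids prevents the prices from converging:*

*(a) two goods, $1002$ buyers, and delays of at most one step;*

*(b) two goods, three buyers, and a snapshot schedule with delays of at most $44$ steps.*

Since these sets are open, they contain generic markets, whose equilibrium is unique.

Our positive results use two potentials. The first extends Shmyrev's objective [16] to states in which some goods have not cleared. Its gain is only quadratic in the size of an update, so it cannot bound the distance travelled. The second is the area of a planar zonotope built from the bids and allocations. Its decrease is linear in the size of an update, up to an error that the first potential pays for.

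Section 2 sets up the model and Section 3 introduces the first potential. Sections 4, 5 and 6 treat convergence, rates and delays, and Section 7 concludes. The complete proofs are in the appendices.

### 1.1 Further Related Work

PRD was introduced by Wu and Zhang [17] and analyzed for Fisher markets by Zhang [18]. Birnbaum, Devanur and Xiao [1] identified the synchronous dynamics as mirror descent and bounded the potential gap by $O(1/t)$. Cheung, Cole and Tao extended the synchronous theory to the full range of CES utilities [6] and to gross substitutes [7], and asked in [6] about asynchronous updates. Nan, Gao and Kroer [13] bound the expected potential gap when one uniformly random buyer updates in each step. For adversarial schedules, [12] is the only earlier analysis of PRD that we know. Asynchronous tatonnement is studied in [5], and our delay model follows Nisan, Schapira and Zohar [15].

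Treating two multiplicative rules as coordinate ascent on one joint function is an idea of Csiszár and Tusnády [8] and of Neal and Hinton [14]. Bounds on total movement under arbitrary update orders are known for symmetric averaging systems [3, 11] and for products of relaxed projections [10], and they motivated our second potential. PRD differs from these systems in that different buyers pull the prices toward inconsistent targets. Chen, Fan and So [4] obtain finite length for Bregman proximal methods from a Łojasiewicz-type condition. We use an inequality of that type only for the rate. That delays can destabilize a convergent linear iteration goes back to Chazan and Miranker [2].

## 2 Model and Preliminaries

**The market.** We normalize $\sum_iB_i=1$ and $\sum_ja_{ij}=1$, and assume that budgets are positive and that every good is valued by someone. Buyers and goods are both called *agents*. They are the vertices of a bipartite graph with edge set $E=\{(i,j):a_{ij}>0\}$. The endpoints of an edge $e$ are always written $(i,j)$, and $e\ni v$ means that $e$ is incident to agent $v$.

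A *state* is a pair $(b,x)$ of nonnegative vectors on $E$ with $\sum_{e\ni i}b_e=B_i$ and $\sum_{e\ni j}x_e=1$. It determines the prices $p_j=\sum_{e\ni j}b_e$ and the prices per unit of utility $\beta_i=B_i/u_i$.

**Market equilibrium.** A state is *at rest* if $b_e=x_ep_j=x_ea_e\beta_i$ for every edge. It is a market equilibrium exactly when it is at rest and $a_e\beta_i\le p_j$ for every edge. Equilibria exist, and they all have the same positive vectors $p^*$ and $\beta^*$ [9]. An edge is *tight* if $a_e\beta_i^*=p_j^*$.

**Runs.** We fix an initial state that is positive on $E$. (Bids outside $E$ would vanish at a buyer's first response, so we exclude them.) The responses within a step commute, and so do the clearings. We may therefore view a run as a sequence of *moves* by single agents, with at most $n+m$ moves per step. An *epoch* is a segment of a run in which every agent moves. The *length* of a segment is the sum of the $\ell_1$ displacements of $(b,x)$ along it.

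**Quotes.** Let $q_e=b_e/x_e$ be the unit price paid on edge $e$. Each endpoint *quotes* a price for this edge:
$$q_e^i=a_e\beta_i,\qquad q_e^j=p_j .$$
A move of $v$ sets $q_e$ to $q_e^v$ on all edges at $v$. A buyer does this by changing $b_e$, and a good by changing $x_e$. The *residuals*
$$\rho_v=\sum_{e\ni v}|b_e-x_eq_e^v|,\qquad \rho=\sum_v\rho_v$$
measure the distance from rest.

Throughout, $c$ and $C$ denote positive constants that may change from line to line. They may depend on the market and the initial state, but never on the schedule or on $T$.

## 3 The Joint Potential

Define
$$F=\sum_e b_e\ln\frac{a_e}{q_e},\qquad F^*=-\sum_iB_i\ln\beta_i^*,\qquad h(r)=r-1-\ln r .$$
When all goods have cleared, $F$ agrees up to an additive constant with the potential used in [1, 12, 16]. We call an increase in $F$ a *gain*. Let $\Omega$ be the closure of the set of triples $(b,x,q)$ that occur in runs.

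**Lemma 1.** *(i) A move of $v$ has gain $\sum_{e\ni v}b_e\,h(q_e^v/q_e)\ge0$.*

*(ii) There is $\kappa\in(0,1)$ such that all unit prices and all quotes lie in $[\kappa,1/\kappa]$ on $\Omega$. In particular, $\Omega$ is compact.*

*(iii) On $\Omega$ we have $F\le F^*$, with equality exactly at the equilibria.*

## 4 Convergence Under Arbitrary Schedules

A *reference* consists of positive vectors $\bar p,\bar\beta$, finite sets $R_e$ of positive numbers, and a number $\delta>0$. Each $R_e$ must contain the reference quotes $\bar q_e^i=a_e\bar\beta_i$ and $\bar q_e^j=\bar p_j$, and its distinct elements must be at least $3\delta$ apart. Consider two conditions on a state:

- **(A1)** Every $q_e$ is within $\delta$ of an element of $R_e$, which we denote $[q_e]$.
- **(A2)** Every quote $q_e^v$ is within $\delta$ of $\bar q_e^v$.

Under (A1), put
$$w_e=(b_e,\;x_e[q_e])\in\mathbb R^2,\qquad A=\sum_{\{e,f\}}|\det(w_e,w_f)| .$$
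This is the area of the zonotope generated by the vectors $w_e$.

**Lemma 2.** *Fix a reference. A move from a state satisfying (A1) and (A2) leads to a state satisfying (A1), and its length is at most*
$$C\big[(A-A')+C(F'-F)\big],$$
*where primes denote values after the move. Here $C$ may depend on the reference.*

The reason is that a move replaces the vectors at one agent by parallel vectors with the same sum, which shrinks the zonotope. The exceptions are edges on which $[q_e]$ changes, and each of these produces a gain proportional to its weight. By compactness, this local statement becomes a uniform one.

**Lemma 3.** *For every $\varepsilon>0$ there is $\eta>0$ such that every segment of every run with gain at most $\eta$ has length at most $\varepsilon$.*

A state at rest need not be an equilibrium, because a buyer may bid zero on a good that she prefers. The argument in [12] does not treat such limit points, and we do not rely on its conclusion. The next lemma bounds the time that a run can spend near them.

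**Lemma 4.** *Suppose that a segment begins after $\tau$ moves, and that for some edge $e$ and some $\pi>0$ and $\gamma\in(0,1]$, all its states satisfy $p_j\le\pi$ and $a_e\beta_i\ge(1+\gamma)\pi$. Then it contains at most $C(\tau+1)/\gamma$ disjoint epochs.*

**Proof idea of Theorem 1:** The total gain is bounded, so Lemma 3 bounds the total length and the run converges. Fairness forces the limit to be at rest, and Lemma 4 forces it to be an equilibrium.

## 5 Rate of Convergence

The potential takes at most $2^{|E|}$ values at the rest states of $\Omega$. Let $N$ be the number of these *rest values*. By Lemma 4, passing a non-optimal rest value multiplies the elapsed time by at most $CT$. This gives the length of the transient.

**Lemma 5.** *For every $\eta>0$ there is $C$ such that every $T$-live run has $F\ge F^*-\eta$ after $CT^N$ steps.*

Near equilibrium we use an error bound. Put $z_i=\beta_i/\beta_i^*$, $z_j=p_j/p_j^*$ and $\xi=\max_v|z_v-1|$.

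**Lemma 6.** *There is $\eta>0$ such that $\xi^2\le C\rho$ at all points of $\Omega$ with $F\ge F^*-\eta$. If every equilibrium is positive on all tight edges, then $\xi\le C\rho$ at these points.*

**Proof idea of Theorems 2 and 3:** Lemmas 2 and 6 bound the length of the remaining path by $C\sqrt\rho$, while the next epoch covers length at least $c\rho$. The remaining length after $k$ epochs is therefore $O(1/k)$. For the exponential lower bound, we arrange the buyers in a chain. Each buyer is activated at full speed while a certain good is unattractive to her, which makes her bid on it exponentially small. Once the good may become attractive, she is activated only every $T$ steps, and the next buyer uses this time in the same way.

## 6 Message Delays

**The model.** In the step that turns $b^t$ into $b^{t+1}$, an active buyer $i$ knows her own bids $b_i^t$. For each $k\ne i$ she knows $b_k^{\tau_{ik}}$, where $t-d\le\tau_{ik}\le t$ and $\tau_{ik}$ never decreases from one of her activations to the next. She computes her shares from this profile and responds to them. The case $d=0$ is activation asynchrony.

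In a *snapshot* schedule, each update uses one time $\tau$ for all $k$, and the buyer has not updated since that time. She then responds to the true bundle $x_i^\tau$. Theorem 4(b) therefore also applies if delay is taken to mean responding to an old bundle, or combining current own bids with old prices.

**A linear approximation.** Take two goods and valuations with $a_{i1}/a_{i2}=e^{\varepsilon r_i}$. In the coordinates $Y_i=(B_i/\varepsilon)\ln(b_{i1}/b_{i2})$, a response tends as $\varepsilon\to0$ to
$$Y_i\leftarrow Y_i+B_i\big(r_i-P(\hat Y)\big),\qquad P(Y)=\sum_kY_k,\tag{1}$$
where $\hat Y$ is the profile that the buyer sees. We call $P$ the *level*. It is the rescaled logarithm of the price ratio.

We use a buyer $H$ with $r_H=1$, a buyer $L$ with $r_L=-1$ and $B_L=B_H$, and one or more *neutral* buyers with $r_i=0$. A *swing* is a finite schedule that uses no information from before its start. When started at level $-M$ under (1), it adds to each $Y_i$ an amount $U_i(M)$ that is affine in $M$, and it ends at a level $\lambda M+\mu$.

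**Lemma 7.** *Suppose that a swing has $|\lambda|<1$ and satisfies $U_L(M)>U_H(M)$ at $M=\mu/(1-\lambda)$. Then there are $T$ and a nonempty open set of markets in each of which, from uniform bids, some $T$-live schedule prevents the prices from converging. This schedule consists of undelayed steps, copies of the swing, and copies of the swing with $H$ and $L$ exchanged.*

**Proof idea of Theorem 4:** Without delays, $H$ drifts toward good 1 and $L$ toward good 2 until equilibrium is reached. Alternating the swing with its mirror image sustains a price oscillation in which both drift the opposite way. The adversary can then steer the bids in any direction, and so can hold them in a region where the prices keep moving. This steering tolerates small errors, so it carries over from (1) to the true dynamics. It remains to exhibit a suitable swing in each of the two settings.

## 7 Conclusion

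Proportional response reaches a single equilibrium under every fair ordering of responses and clearings, and its worst-case asymptotic error under $T$-liveness is $\Theta(T/t)$. Convergence holds with delay zero and can fail with delay one.

Our constants come from compactness and are not explicit. We also do not determine the best exponent of the transient: for markets with $k\ge3$ buyers and $k$ goods, its worst-case value lies between $k-1$ and $2^{k^2}$. Finally, we have not studied whether damping the responses restores Theorem 1 under bounded delays.

# Appendices

## A The Joint Potential

*Proof (Lemma 1).* (i) Both kinds of agent satisfy $\sum_{e\ni v}x_eq_e^v=\sum_{e\ni v}b_e$. With $r_e=q_e^v/q_e$, this says that $\sum_{e\ni v}b_e(r_e-1)=0$.

After the move, the terms of $F$ at $v$ sum to $\sum_{e\ni v}b_e\ln(a_e/q_e^v)$, evaluated with the old bids. For a good, this is because the bids do not change. For a buyer, it is because $a_e/q_e^v=1/\beta_i$ on all her edges and her total bid is fixed. The gain is therefore $-\sum_{e\ni v} b_e\ln r_e=\sum_{e\ni v} b_eh(r_e)$.

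Summing this computation over the buyers gives
$$F=-\sum_iB_i\ln\beta_i-\sum_eb_e\,h(q_e^i/q_e).\tag{2}$$

(ii) Since $u_i\le1$, we have $\beta_i\ge B_i$. By (2) and (i), $\sum_iB_i\ln\beta_i$ is at most the initial value of $-F$, so every $\beta_i$ is also bounded above. Choose $\kappa$ so that $[\kappa,1/\kappa]$ contains all the buyers' quotes and all the initial unit prices. A good's quote $p_j=\sum_{e\ni j}x_eq_e$ is an average of current unit prices, so the claim follows by induction on the moves.

(iii) Identity (2) extends to $\Omega$ by continuity. It gives
$$F^*-F\ \ge\ \sum_iB_i\ln\frac{\beta_i}{\beta_i^*}\ \ge\ \sum_iB_i\Big(1-\frac{\beta_i^*}{\beta_i}\Big)=1-\sum_ex_ea_e\beta_i^*\ \ge\ 1-\sum_jp_j^*=0 .$$
Equality holds throughout exactly when $b_e=x_ea_e\beta_i$ for all $e$, $\beta=\beta^*$, and $x$ is supported on tight edges. These conditions imply $b_e=x_ep_j^*$ and $p=p^*$, so they characterize the equilibria. ∎

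We record three consequences. A move of buyer $i$ has length $\rho_i$, and a move of good $j$ has length $\rho_j/p_j$. Hence
$$c\rho_v\le\text{length of a move of }v\le C\rho_v.\tag{3}$$
Since $h(r)$ is comparable to $(r-1)^2$ on $[\kappa^2,\kappa^{-2}]$,
$$c\sum_{e\ni v}x_e(q_e-q_e^v)^2\le\text{gain of a move of }v\le C\rho_v.\tag{4}$$
Finally, $\rho_v$ is a Lipschitz function of $(b,x)$ on $\Omega$. Consider an epoch of length $\Lambda$. When $v$ first moves in it, $\rho_v\le C\Lambda$ by (3), and $\rho_v$ has changed by at most $C\Lambda$ since the epoch began. Thus
$$\text{an epoch that starts with residual }\rho\text{ has length at least }c\rho.\tag{5}$$

## B Convergence Under Arbitrary Schedules

The area $A$ is a Lipschitz function of the bounded vectors $w_e$. It vanishes when every $w_e$ is replaced by $(b_e,b_e)$. Therefore
$$0\le A\le C\sum_ex_e\,|q_e-[q_e]|.\tag{6}$$

*Proof (Lemma 2).* Let $v$ move. On its edges we get $q_e'=q_e^v$, so (A2) gives $[q_e']=\bar q_e^v$. All other edges are unchanged. Hence (A1) is preserved. We pass from the old vectors to the new ones in two stages.

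*Stage 1.* For each $e\ni v$, replace $w_e$ by $\tilde w_e=(b_e,x_e\bar q_e^v)$. This changes $w_e$ only if $[q_e]\ne\bar q_e^v$, and then by at most $Cx_e$. For such an edge, (A1), (A2) and the separation of $R_e$ give $|q_e-q_e^v|\ge\delta$. By (4), the total change in the vectors is at most $C(F'-F)$. So this stage increases the area by at most $C(F'-F)$.

*Stage 2.* Replace each $\tilde w_e$ by the new vector $w_e'$. The ratio $z=q_e^v/\bar q_e^v$ is the same on all edges at $v$, since it equals $\beta_i/\bar\beta_i$ or $p_j/\bar p_j$. Thus every $w_e'=x_e'\bar q_e^v\,(z,1)$ with $e\ni v$ points in the same direction.

The sum $W$ of the vectors at $v$ is unchanged. Its first coordinate $m_v=\sum_{e\ni v}b_e$ is $B_i$ or $p_j$, which the move preserves. Its second coordinate is preserved for a buyer because $x$ does not change, and for a good because it equals $\bar p_j$. Hence $W=m_v(1,1/z)$, and each $w'_e$ is a nonnegative multiple of $W$.

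For an edge $f$ not at $v$,
$$\sum_{e\ni v}|\det(w_e',w_f)|=|\det(W,w_f)|\le\sum_{e\ni v}|\det(\tilde w_e,w_f)|,$$
so these pairs do not increase the area. The pairs of edges at $v$ contribute zero afterwards. Before, they contributed
$$\frac12\sum_{e,f\ni v}|\det(\tilde w_e,\tilde w_f)|\ \ge\ \frac12\sum_{e\ni v}|\det(\tilde w_e,W)|=\frac{m_v}{2z}\sum_{e\ni v}|b_e-x_eq_e^v|\ \ge\ c\rho_v .$$
Together the two stages give $c\rho_v\le A-A'+C(F'-F)$, and (3) completes the proof. ∎

*Proof (Lemma 3).* Suppose that there is a sequence of segments, each of length greater than $\varepsilon$, whose gains tend to zero. Passing to a subsequence, their starting points converge to some $(\bar b,\bar x,\bar q)\in\Omega$. Form a reference from the vectors $\bar p,\bar\beta$ of this point, the sets $R_e=\{\bar q_e,\bar q_e^i,\bar q_e^j\}$, and a small enough $\delta$. Choose $\varepsilon'\le\varepsilon$ so that (A2) holds at all states within distance $2\varepsilon'$ of $(\bar b,\bar x)$.

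Far enough along the sequence, the starting state satisfies (A1) and is within $\varepsilon'$ of $(\bar b,\bar x)$. By (6), its area tends to zero. Take the shortest initial part of the segment whose length exceeds $\varepsilon'$. Every move in this part starts from a state satisfying (A2), and hence also (A1), by induction. Summing Lemma 2 bounds the length of this part by a constant times the sum of the starting area and the gain. This bound tends to zero, a contradiction. ∎

*Proof (Lemma 4).* Any move multiplies $x_e$ by at least $\kappa^2$, and only moves of $j$ change $x_e$. So just before the first move of $j$ in the segment,
$$b_e\ge\kappa x_e\ge\kappa^{2\tau+1}x_e^0 .$$
Only the moves of $i$ and $j$ affect $b_e$ and $x_e$. List these moves, and split the list into maximal groups of moves by the same agent. During a group of $j$, the bid $b_e$ is constant, and the group ends with $x_e\ge b_e/\pi$. During the following group of $i$, the share $x_e$ is constant, and the group ends with $b_e\ge(1+\gamma)\pi x_e$. So each such pair of groups multiplies $b_e$ by at least $1+\gamma$.

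Every epoch contains a change of group, so $k$ disjoint epochs give at least $\lfloor k/2\rfloor$ such pairs. Since $b_e\le1$, we get $(1+\gamma)^{\lfloor k/2\rfloor}\kappa^{2\tau+1}x_e^0\le1$, and the claim follows. ∎

*Proof (Theorem 1).* Take $\eta$ from Lemma 3 with $\varepsilon=1$. Cut the run each time the gain since the previous cut exceeds $\eta$. By Lemma 1, there are at most $C$ pieces. Each piece has length at most $1$ apart from its last move. The total length is therefore at most $C$, and the run converges.

Now let the schedule be fair. The lengths of the moves tend to zero and every agent moves infinitely often, so by (3) the limit is at rest. If it were not an equilibrium, some edge would have $a_e\beta_i>p_j$ in the limit. A tail of the run would then satisfy the hypothesis of Lemma 4 while containing infinitely many disjoint epochs, which is impossible. ∎

## C Rate of Convergence

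For a set $K$ of agents, write $B(K)$ for the total budget of its buyers and $p(K)$ for the total price of its goods.

At a rest state in $\Omega$, every agent is incident to an edge in the support of $x$. On a connected component $K$ of the support, the equations $p_j=a_e\beta_i$ determine $(p,\beta)$ up to a common factor, and the identity $p(K)=B(K)$ determines this factor. By (2), the support therefore determines $F$. Hence $N\le2^{|E|}$. The largest rest value is $F^*$, by Theorem 1.

We divide a $T$-live run into *windows* of $T$ steps. Each window is an epoch.

*Proof (Lemma 5).* We first claim that for each rest value $\phi<F^*$ there are $\eta$ and $C$ with the following property: a segment that begins after $\tau$ moves and satisfies $|F-\phi|\le\eta$ throughout contains at most $C(\tau+1)$ disjoint epochs.

If not, then for each $k$ there is a segment with $|F-\phi|\le1/k$ that begins after $\tau_k$ moves and contains more than $k(\tau_k+1)$ disjoint epochs. By Lemma 3, the lengths of these segments tend to zero. A subsequence of their starting points converges in $\Omega$, and by (5) the limit is at rest. Its potential is $\phi<F^*$, so it is not an equilibrium, and some edge has $a_e\beta_i>p_j$ there. Lemma 4 then applies, with fixed $\pi$ and $\gamma$, to all late segments of the subsequence. This contradiction proves the claim.

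Decrease the given $\eta$ so that the claim holds for every $\phi<F^*$. The points of $\Omega$ whose potential is at distance at least $\eta$ from all rest values form a compact set without rest states, so $\rho\ge c$ on it. By (5) and Lemma 3, a window that starts in this set has gain at least $c$. There are thus at most $C$ such windows.

Every other window that starts with $F<F^*-\eta$ starts within $\eta$ of one of the $N-1$ non-optimal rest values. The windows that start within $\eta$ of a given value are consecutive, since $F$ is monotone. If the first of them is the $k$-th window of the run, it begins after at most $(n+m)kT$ moves, so by the claim there are at most $CTk$ of them. Each non-optimal rest value therefore multiplies the window count by at most $CT$. After $CT^{N-1}$ windows we have $F\ge F^*-\eta$. ∎

*Proof (Lemma 6).* By Lemma 1(iii) and compactness, taking $\eta$ small puts the state as close as we wish to an equilibrium, and in particular makes $\xi$ small. The triangle inequality gives $\sum_ex_e|p_j-a_e\beta_i|\le\rho$. Hence
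$$x_e\le C\rho\ \text{ on non-tight edges},\qquad x_e|z_i-z_j|\le C\rho\ \text{ on tight edges}.\tag{7}$$
We also use the identities
$$\sum_{e\ni j}x_ep_j^*=p_j^*,\qquad\sum_{e\ni i}x_ea_e\beta_i^*=B_i/z_i .\tag{8}$$

Let $\theta>0$ be a small constant, and suppose that $\rho<\theta^2\xi^2$. The implicit constants below do not depend on $\theta$. Call an edge *heavy* if $x_e\ge\theta\xi$. By (7), heavy edges are tight and satisfy $|z_i-z_j|\le C\theta\xi$.

In the graph of heavy edges, let $K$ be the component of an agent with $|z_v-1|=\xi$. For small $\theta$, all the numbers $z_v-1$ with $v\in K$ have the same sign and absolute value at least $\xi/2$. Moreover, $K$ contains a buyer, since every good has an edge with $x_e\ge1/n$.

Sum $x_ep_j^*=x_ea_e\beta_i^*$ over the heavy edges of $K$, once by goods and once by buyers. By (8),
$$p^*(K)-B(K)=\sum_{i\in K}B_i\Big(\frac1{z_i}-1\Big)+O(\theta\xi).$$
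For a small enough fixed $\theta$, the absolute value of the right side lies between $c\xi$ and $C\xi$. The left side belongs to a fixed finite set. This is impossible once $\xi$ is small enough. Hence $\rho\ge\theta^2\xi^2$.

Now suppose that every equilibrium is positive on all tight edges. For small $\eta$ we then have $x_e\ge c$ on these edges. Let $K$ be any component of the graph of tight edges, so that $p^*(K)=B(K)$. By (7), the values $z_v$ on $K$ differ by $O(\rho)$. The same double count gives $\sum_{i\in K}B_i(1/z_i-1)=O(\rho)$. Therefore $\xi\le C\rho$. ∎

*Proof (Theorem 2).* Use the reference given by $p^*$, $\beta^*$, the sets $R_e=\{a_e\beta_i^*,p_j^*\}$, and a small enough $\delta$. Choose $\eta$ so that Lemma 6 applies and (A2) holds whenever $F\ge F^*-\eta$. By Lemma 5, this is the case at all times after $CT^N$ steps. One window later every unit price has been reset to a quote, so (A1) holds from then on as well.

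Number the subsequent windows $k=0,1,\dots$, and let $\Lambda_k$ be the length of the run from the start of window $k$ onward. At that starting state, (6) gives
$$A\le C\sum_ex_e|q_e-p_j^*|\le C(\rho+\xi).$$
By (2) and (4), also $F^*-F\le C(\rho+\xi)$. Summing Lemma 2 over the rest of the run, and using Lemma 6 and the boundedness of $\rho$, we obtain
$$\Lambda_k\le C(\rho+\xi)\le C\sqrt\rho .$$
By (5), $\rho\le C(\Lambda_k-\Lambda_{k+1})$. Thus $\Lambda_k^2\le C(\Lambda_k-\Lambda_{k+1})$, which gives $1/\Lambda_{k+1}\ge1/\Lambda_k+1/C$ unless $\Lambda_{k+1}=0$. So $\Lambda_k\le C/k$. After enlarging $C$, any time $t\ge CT^N$ lies in a window with $k\ge ct/T$. This proves the first bound.

If every equilibrium is positive on all tight edges, the same steps give $\Lambda_k\le C(\Lambda_k-\Lambda_{k+1})$, and $\Lambda_k$ decays geometrically. We check that, for each fixed $E$, this hypothesis holds for almost all $(a,B)$.

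A cycle of tight edges forces the alternating product of the $a_e$ along it to equal $1$, which confines $a$ to a null set. Otherwise, a tight edge with $x_e=0$ in some equilibrium joins two different components $K\ni i$ and $K'\ni j$ of its support. By the first calculation of this appendix, $a_e\beta_i^*=fB(K)$ and $p_j^*=f'B(K')$, where $f,f'>0$ depend only on $a$, the support and $e$. For fixed $a$, the budgets then satisfy one of finitely many nontrivial equations $fB(K)=f'B(K')$. This again defines a null set. ∎

*Proof (Theorem 3).* (a) Let both budgets be $1/2$. Buyer 1 values the two goods equally, and buyer 2 values only good 2. Then $p^*=(1/2,1/2)$, and the price error is $s=b_{12}$. A response of buyer 1 replaces $s$ by $s/(1+4s)$, that is, it adds $4$ to $1/s$. Start at $s=1/4$ and activate the buyers every $T$ steps. At time $t\ge T$ we have $s=1/(4\lfloor t/T\rfloor+4)\ge T/(8t)$.

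(b) We use budgets $B_1=2$ and $B_2=\dots=B_k=1$, and divide by $k+1$ at the end. Let $\gamma=1/(4k^2)$. Buyer $\ell<k$ values goods $\ell$ and $\ell+1$ in the ratio $1:(1-\gamma)$, and buyer $k$ values only good $k$. Write $s_\ell=b_{\ell,\ell+1}$ and $s_0=s_k=0$, so that $p_\ell=B_\ell-s_\ell+s_{\ell-1}$.

*The equilibrium.* Let $p_\ell^*=(1-\gamma)^{\ell-1}p_1^*$, scaled to sum to $k+1$. Then
$$p_\ell^*\ge p_k^*\ge(1-k\gamma)\Big(1+\frac1k\Big)\ge1+\frac1{2k}.$$
The bids $s_\ell=\sum_{\ell'>\ell}(p_{\ell'}^*-1)$ lie in $(0,1)$ for $1\le\ell<k$ and produce these prices. Every buyer is indifferent among the goods she values, so this is an equilibrium.

*One response.* A response of buyer $\ell<k$ multiplies her odds $o_\ell=s_\ell/(B_\ell-s_\ell)$ by $(1-\gamma)p_\ell/p_{\ell+1}$. Start with all odds equal to $\gamma/8$. Say that buyer $\ell$ is *at home* if $o_\ell\le\gamma/8$, which implies $s_\ell\le\gamma/4$. Buyer $k$ is always at home.

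If buyer $\ell+1$ is at home, the multiplier is at most $3<e^2$. If in addition $\ell\ge2$ and buyer $\ell-1$ is at home, it is at most
$$(1-\gamma)\frac{1+\gamma/4}{1-\gamma/4}\le1-\frac\gamma2\le e^{-\gamma/2}.$$

*The schedule.* Let $t_\ell=(T-1)\lfloor\gamma T/4\rfloor^{\ell-1}$, a nondecreasing sequence. Activate everyone at the multiples of $T$. In addition, activate each buyer $\ell\ge2$ at all steps $1,\dots,t_{\ell-1}$.

We show by induction on time that buyer $\ell$ is at home up to time $t_\ell$. Buyer 1 does not move by time $t_1$. For $2\le\ell<k$, both neighbors of buyer $\ell$ are at home up to time $t_{\ell-1}$. Her odds therefore decrease during this period, by a total factor of at least $e^{\gamma t_{\ell-1}/2}$. From then until $t_\ell$, buyer $\ell+1$ is still at home, and buyer $\ell$ responds at most $t_\ell/T\le\gamma t_{\ell-1}/4$ times. Her odds grow by a factor of at most $e^{\gamma t_{\ell-1}/2}$, so she stays at home.

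Up to time $t_{k-1}$ we thus have $p_k\le1+\gamma/4$. After normalization, the error in $p_k$ is at least
$$\frac1{k+1}\Big(\frac1{2k}-\frac1{16k^2}\Big)\ge\frac1{4k^2}.\qquad∎$$

## D Message Delays

With two goods, a response multiplies $b_{i1}/b_{i2}$ by $e^{\varepsilon r_i}\hat p_2/\hat p_1$, where $\hat p$ is the price vector of the profile that the buyer sees. So the exact dynamics are given by (1) with $P$ replaced by
$$P_\varepsilon(Y)=\frac1\varepsilon\ln\frac{p_1}{p_2}=\frac2\varepsilon\operatorname{artanh}\Big(\sum_kB_k\tanh\frac{\varepsilon Y_k}{2B_k}\Big).$$
As $\varepsilon\to0$, we have $P_\varepsilon\to P$ locally uniformly in $(Y,B)$. Uniform bids correspond to $Y=0$.

*Proof (Lemma 7).* We work with (1) until the last step. Let $\mathbf e_i$ be the coordinate vectors and let $V=\{Y:P(Y)=0\}$. The $O(1)$ terms below are bounded independently of $J$, for a fixed starting level.

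*Step 1: available drifts.* Activate $H$ and one neutral buyer $s$ together for $J$ undelayed steps. The level converges geometrically to $B_H/(B_H+B_s)$, so the displacement is
$$J\frac{B_HB_s}{B_H+B_s}(\mathbf e_H-\mathbf e_s)+O(1).$$
In the same way, $L$ and $s$ produce a drift along $\mathbf e_s-\mathbf e_L$.

Next consider the swing with $H$ and $L$ exchanged. By symmetry, it takes level $M$ to $-(\lambda M+\mu)$. It subtracts $U_L(M)$ from $Y_H$, subtracts $U_H(M)$ from $Y_L$, and subtracts $U_s(M)$ from each neutral $Y_s$. Alternate the two swings $J$ times. The successive values of $M$ converge geometrically to $M_\infty=\mu/(1-\lambda)$, so the displacement is
$$J\big(U_L(M_\infty)-U_H(M_\infty)\big)(\mathbf e_L-\mathbf e_H)+O(1).$$
By hypothesis, the coefficient is positive.

Every nonzero $Z\in V$ has a negative inner product with one of the directions $\mathbf e_H-\mathbf e_s$, $\mathbf e_s-\mathbf e_L$, $\mathbf e_L-\mathbf e_H$. Otherwise $Z_H\ge Z_s\ge Z_L\ge Z_H$ for every $s$, so $Z$ would be constant and hence zero. By compactness, one of these inner products is at most $-c\|Z\|_2$.

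*Step 2: blocks.* A *block* consists of, in order:

1. an undelayed step of all buyers;
2. an undelayed step of $H$ alone;
3. one of the schedules from Step 1;
4. another undelayed step of all buyers.

Since $\sum_iB_ir_i=0$, an undelayed step of all buyers brings the level to zero. A block therefore acts as
$$Y\mapsto\Pi Y+\Delta,\qquad \Pi Y=Y-P(Y)B\in V,$$
where $\Delta\in V$ depends only on the block. Up to $O(1)$, the vector $\Delta$ is $J$ times the corresponding drift. Fix $J$ so large that for every $Z\in V$ some block has $\langle Z,\Delta\rangle\le-\|Z\|_2$.

Let $D$ be the largest norm of the finitely many vectors $\Delta$, and let $R=D^2+D+\frac12$. If $\|Z\|_2\ge D^2$, the block just described gives $\|Z+\Delta\|_2^2\le\|Z\|_2^2-\|Z\|_2$, and so $\|Z+\Delta\|_2\le\|Z\|_2-\frac12$. If $\|Z\|_2<D^2$, every block gives $\|Z+\Delta\|_2\le R-\frac12$. Hence from every point of the compact set
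$$\mathcal K=\{Y:\ |P(Y)|\le1,\ \|\Pi Y\|_2\le R\},$$
some block leads to a point with $P(Y)=0$ and $\|\Pi Y\|_2\le R-\frac12$.

*Step 3: the true dynamics.* There are finitely many blocks, each of finite duration. Fix a small enough $\varepsilon>0$, and let $(B,r)$ range over a small enough neighborhood of the values used above. This gives an open set of markets. In each of them, the exact trajectory of every block is as close as we wish to the linear one, uniformly over starting points in $\mathcal K$. So from every point of $\mathcal K$, some block leads back into $\mathcal K$.

Starting from $0\in\mathcal K$, concatenate such blocks forever. The schedule is $T$-live, where $T$ is the longest duration of a block. Under (1), the second step of each block raises the level by $B_H$. In the exact dynamics it therefore raises $\ln(p_1/p_2)$ by at least $\varepsilon B_H/2$. The prices are bounded away from zero at these times, because $\mathcal K$ is compact. Hence they do not converge. ∎

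*Proof (Theorem 4).* By Lemma 7, it suffices to give a suitable swing in each setting.

(a) Let $B_H=B_L=w=1/16$. Take $1000$ neutral buyers, with total budget $\sigma=1-2w$ and individual budget $\zeta=\sigma/1000$. The swing has three steps and starts at time $0$ at level $-M$.

*First step.* Buyer $L$ and the neutral buyers respond without delay. Buyer $L$ adds $w(M-1)$, and each neutral buyer adds $\zeta M$. The level becomes $-w(M+1)$.

*Second step.* Everyone responds, seeing the others' bids from time $0$.

- Buyer $H$ sees level $-M$ and adds $w(M+1)$.
- Buyer $L$ sees $-M+w(M-1)$ and adds $w(1-w)(M-1)$.
- Each neutral buyer sees $-(1-\zeta)M$ and adds $\zeta(1-\zeta)M$.

*Third step.* Buyer $H$ and the neutral buyers respond, seeing the others' bids from time $1$.

- Buyer $H$ sees level $0$ and adds $w$.
- Each neutral buyer sees $-w(M+1)+\zeta(1-\zeta)M$ and adds $-\zeta$ times this amount.

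All delays are at most one. Adding up the changes gives
$$\lambda=1-3w^2-\sigma\zeta(2-\zeta),\qquad\mu=w(1-w),$$
$$U_L=w(2-w)(M-1),\qquad U_H=w(M+2).$$
Thus $0<\lambda<1$, and $U_L>U_H$ exactly when $M>(4-w)/(1-w)=4.2$. Since $\sigma\zeta(2-\zeta)<0.0016$, the fixed point satisfies
$$\frac{\mu}{1-\lambda}>\frac{0.0585}{0.0118+0.0016}>4.3,$$
as required.

(b) Let $B_H=B_L=1/10$, and take one neutral buyer with budget $4/5$. In the swing, $L$ responds $22$ times without delay, and then $H$ does the same. Finally, the neutral buyer responds to the profile from the start of the swing. This is a snapshot schedule with delay $44$.

Put $\theta=(9/10)^{22}<1/10$. Starting from level $-M$, buyer $L$ brings the level to $-1-\theta(M-1)$. Buyer $H$ then brings it to $1-2\theta-\theta^2(M-1)$, and the neutral buyer adds $\frac45M$. Therefore
$$\lambda=\tfrac45-\theta^2,\qquad\mu=(1-\theta)^2,$$
$$U_L=(1-\theta)(M-1),\qquad U_H=(1-\theta)\big(2+\theta(M-1)\big).$$
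Again $0<\lambda<1$. The fixed point is $M=(1-\theta)^2/(\frac15+\theta^2)>3.8$, and there
$$U_L-U_H=(1-\theta)\big[(1-\theta)(M-1)-2\big]>0 .\qquad∎$$
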